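\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1} }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newtheorem{thm}{Theorem}

\title{On nonexistence of holomorphic sections of Stein families of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{\S 1. Introduction.}
This note concerns two questions on holomorphic sections of fibrations whose
fibres are all Euclidean spaces. We answer both in the negative, over bases of
every dimension greater than one.

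Write $\Delta(c,r)$ for the open disk with centre $c$ and radius $r$, and put
$\Delta_r=\Delta(0,r)$, $\Delta=\Delta_1$. On $\cc^n$ we use the maximum norm,
and $P$ is the open unit polydisk of the appropriate dimension. Throughout,
$S$ is a connected Stein manifold. We use two terms:

\smallskip\noindent (a) a \emph{Stein family of $\cc^n$'s} over $S$ is a
holomorphic submersion $\pi:X\to S$ such that $X$ is Stein and every fibre
$X_b=\pi^{-1}(b)$ is biholomorphic to $\cc^n$;

\smallskip\noindent (b) a \emph{multisection} of $\pi$ is a nonempty analytic
subset of $X$, of pure dimension $\dim S$, on which $\pi$ is proper and finite.

\smallskip
Chirka and Ivashkovich \cite{CI} found a surface fibred over the disk which
receives no foliated holomorphic map from a Hartogs figure in a prescribed
position. Their surface is not Stein: it contains circles which bound disks in
some fibres and fail to do so in a limit fibre. One would expect obstructions
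to foliated maps to disappear when the total space is Stein and the fibres are
as flexible as possible. The simplest foliated map to look for is a section.

\begin{quest}
Does every Stein family of $\cc^n$'s have a holomorphic section?
\end{quest}

Topology gives no obstruction, since such a family is a smooth fibre bundle
with contractible fibre \cite{Me}. For $n=1$ the answer is yes. Indeed, the
family is then locally holomorphically trivial by the theorem of Nishino and
Yamaguchi \cite{Ni,Ya}, and an affine line bundle over $S$ has a section by
Cartan's Theorem~B. Their theorem is one of the main tools in Brunella's
uniformization of foliations, the subject which prompted \cite{CI}; see
\cite[\S 2.2]{Br}. For arbitrary $n$ the answer is yes if $\pi$ is a
holomorphic fibre bundle, by Gromov's Oka principle \cite{Gr}. So Question~1
asks whether, on a Stein total space, the existence part of that principle can
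be read off from the individual fibres.

The second question assumes more and asks for less.

\begin{quest}
Let $\pi:\cc^N\to\cc^d$ be a holomorphic submersion with every fibre
biholomorphic to $\cc^{N-d}$. Does $\pi$ have at least a multisection?
\end{quest}

We prove the following two statements. In both, $\pi$ is the projection to $S$.

\begin{thm}
Let $\dim S\ge2$ and $n\ge2$. There is a Stein Runge domain
$X\subset S\times\cc^n$ such that:

\smallskip
1) every fibre $X_b$, $b\in S$, is biholomorphic to $\cc^n$;

2) $\pi:X\to S$ has no holomorphic section.
\end{thm}

\begin{thm}
Let $\dim S\ge2$ and $k\ge0$, and let $Y\subset S\times\cc^k$ be any closed
analytic subset, possibly empty. There is a Stein Runge domain
$X\subset S\times\cc^k\times\cc^3$ containing $Y\times\{0\}$ such that:

\smallskip
1) every fibre $X_b$, $b\in S$, is biholomorphic to $\cc^{k+3}$;

2) every multisection of $\pi:X\to S$ is contained in $Y\times\cc^3$;

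3) if $S=\cc^d$, then $X$ is biholomorphic to $\cc^{d+k+3}$.
\end{thm}

Theorem~1 is sharp in $n$. Theorem~2 with $Y=\emptyset$ gives a holomorphic
submersion $\cc^5\to\cc^2$ with all fibres biholomorphic to $\cc^3$ and with
no multisection. For general $Y$ it says that the holomorphic sections of $Y$
form a retract of those of $X$. Thus the solvability of an arbitrary system of
holomorphic equations with parameters in $S$ is equivalent to the existence of
a section of a Stein family of Euclidean spaces. By \cite{Gr}, a family without
sections is not a fibre bundle (local triviality is asked about in
\cite[\S 10]{Fo}), but having no section is a much stronger defect. We do not
settle Question~1 for $\dim S=1$.

The closest earlier example known to us is Forstneri\v c's Stein family in
which $\cc^2$ degenerates to copies of $\Delta\times\cc$
\cite[Theorem 10.1]{Fo}. Our constructions pass through degenerations of this
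kind at every finite stage, and none of them survives in the limit.
Sequences of H\'enon maps of rapidly growing degree were used by Forn\ae ss
\cite{Fn}, and holomorphic families of Fatou--Bieberbach domains appear in
\cite{FW}. Lemma~1 is a form of the push-out method \cite{DE}. Excluding a
compact family of maps at each stage of an induction goes back to Rosay and
Rudin \cite{RR}. Transferring rigidity from a sequence of special fibres to all
fibres is the idea of Glutsyuk's counterexample to simultaneous uniformization
\cite{Gl}.

\paragraph{\S 2. Construction of the examples.}
We fix a nonconstant function $t\in\calO(S)$, taking the first coordinate when
$S=\cc^d$. The domain $X$ will be an increasing union of analytic polyhedra.
Over most values of $t$, each polyhedron is much larger than its predecessor,
and this makes the fibres Euclidean. Over finitely many values of $t$ it is
hardly larger in certain coordinates. A section must respect these bounds along
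whole disks in the level sets of $t$. Since it is holomorphic across the level
sets, it inherits similar bounds from all the earlier polyhedra, and these will
be incompatible.

\begin{lem}
Let $\Omega\subset\cc^n$ be open. Suppose that for all compact sets
$K\subset\Omega$, $L\subset\cc^n$ and all $\eta>0$ there is an automorphism
$\psi$ of $\cc^n$ with $\|\psi-\mathrm{id}\|<\eta$ on $K$ and
$L\subset\psi(\Omega)$. Then $\Omega$ is biholomorphic to $\cc^n$.
\end{lem}
\proof
By conjugation, the hypothesis passes to the image of $\Omega$ under any
automorphism. So we can choose inductively automorphisms $\Phi_j$ and compact
sets $M_j\subset\operatorname{int}M_{j+1}$ exhausting $\Omega$, such that
$\Phi_j(M_j)\supset j\bar P$ and $\Phi_{j+1}$ is as close to $\Phi_j$ on $M_j$
as we please. If the approximations are close enough, $\Phi=\lim\Phi_j$ exists
on $\Omega$, is injective on every $M_j$, and satisfies $\|\Phi-\Phi_j\|<1$ on
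$M_j$. The last inequality and Brouwer's theorem give
$\Phi(M_j)\supset(j-1)\bar P$.
\qed

A \emph{tube} through $b\in S$ is a holomorphic map $\iota$ from a
neighbourhood of $\bar D\times\bar\Delta_R$ to $S$, where $D$ is a disk centred
at $t(b)$ and $R>1$, such that
\[
t(\iota(\tau,w))=\tau,\qquad \iota(t(b),0)=b .
\]
The next lemma is the only place where we use $\dim S\ge2$.

\begin{lem}
Suppose that $c=t(b)$ is a regular value of $t$. Let $E$ be a neighbourhood of
$b$, and let $L\subset S$ be compact. There is a tube through $b$ with
$\iota(\bar D\times\bar\Delta)\subset E$ and $\iota(c,w_0)\notin L$ for some
$w_0\in\Delta_R$.
\end{lem}
\proof
The component $\Sigma$ of $t^{-1}(c)$ through $b$ is a closed submanifold of
positive dimension, so it leaves $L$. Join $b$ to a point of
$\Sigma\setminus L$ by a real analytic path in $\Sigma$. Extend the path
holomorphically to a thin ellipse and apply the Riemann mapping theorem. This
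gives a holomorphic disk in $\Sigma$ centred at $b$ which leaves $L$. Rescale
its parameter so that $\bar\Delta$ goes into the interior of $E$. By Cartan's
Theorem~B there is a holomorphic vector field $\xi$ on $S$ with $\xi t=1$ on
$\Sigma$. Move the disk by the flow of $\xi/(\xi t)$ for a small time $\tau-c$.
\qed

Given a tube $\iota$, a map $F:D\times\Delta\to\cc^n$ and a function $g$ on
$S\times\cc^n$, we write
\[
g[F](\tau,w)=g\bigl(\iota(\tau,w),F(\tau,w)\bigr).
\]

In the following lemma it is essential that $\lambda_0$ does not depend on $N$.

\begin{lem}
For $1<R<R'$ and $\Lambda\ge1$ there is
$\lambda_0=\lambda_0(R,R',\Lambda)\in(0,1)$ with the following property. Let
$N\ge1$, $\alpha\ne0$ and $0<\lambda\le\lambda_0$. For infinitely many
$m\in\mathbb N$ let $f_m,g_m$ be holomorphic on $\Delta_{R'}$, with
$|f_m|\le3$ and $g_m=O(\Lambda^m)$ there. Suppose that on $\Delta$ the $g_m$
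are uniformly bounded and converge to $g$, and that
$f_m-\alpha g_m^N=O(\lambda^m)$ on $\Delta$. Then $g$ extends holomorphically
to $\Delta_R$.
\end{lem}
\proof
Put $H_m=Nf_mg_m'-f_m'g_m$. This is linear in $g_m$, so $H_m=O(\Lambda^m)$ on
$|w|=(R+R')/2$. It is unchanged if $f_m$ is replaced by $f_m-\alpha g_m^N$, so
$H_m=O(\lambda^m)$ on $|w|=1/2$. By the three circles theorem,
$H_m=O(\lambda^{sm}\Lambda^m)$ on $\bar\Delta_R$, where $s\in(0,1)$ depends
only on $R$ and $R'$. Take $\lambda_0$ with $\lambda_0^s\Lambda<1$. Then
$H_m\to0$ on $\bar\Delta_R$.

Pass to a subsequence with $f_m\to f$ on $\Delta_{R'}$, so that $f=\alpha g^N$
on $\Delta$. If $f\equiv0$, then $g\equiv0$. Otherwise take a circle
$|w|=\rho$, $1<\rho<R$, free from zeros of $f$, and join it to a point of
$\Delta$ by a path in $\Delta_R$ which is also free from zeros. On the path and
on the circle we have $|g_m'|\le C(1+|g_m|)$ for large $m$. By Gronwall's
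inequality the $g_m$ are uniformly bounded on the circle, hence on
$\Delta_\rho$. Therefore $g$ extends to $\Delta_\rho$, and $\rho$ can be taken
arbitrarily close to $R$.
\qed

\noindent{\sl Counterexample to Question 1.}
It suffices to prove Theorem~1 for $n=2$, since we can then multiply by
$\cc^{n-2}$. Fix an exhaustion of $S$ by $\calO(S)$-convex compact sets
$S_j\subset\operatorname{int}S_{j+1}$, $j\ge0$, with
$\operatorname{int}S_0\neq\emptyset$, and numbers $T_j\ge1$ with $|t|\le T_j$
on $S_j$. By Lemma~2, for $j\ge1$ there are tubes $\iota_j$, with data
$D_j,R_j$, points $w_j\in\Delta_{R_j}$ and functions $e_j\in\calO(S)$ such that
$\iota_j(\bar D_j\times\bar\Delta)\subset S_0$ and
\begin{equation}\label{e}
|e_j|\le\tfrac12\ \text{ on }S_{j-1},\qquad
|e_j(\iota_j(\tau,w_j))|>6\ \text{ for }\tau\in D_j .
\end{equation}
(Shrink $D_j$ to obtain the second inequality.) In particular
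$D_j\subset t(S_0)$. Fix radii
\[
\max(1,|w_i|)<R_{i,i}<R_{i,i+1}<\dots<R_i .
\]
Let $\calF_i$ be the compact family of holomorphic maps
$F:D_i\times\Delta\to\cc^2$ with $\|F\|\le i$. For $F\in\calF_i$ the notation
$g[F]$ refers to the tube $\iota_i$.

We define maps $G_j=(u_j,v_j):S\times\cc^2\to\cc^2$ by $G_0(b,z)=z$ and
$G_j=h_j\circ G_{j-1}$, where the composition is fibrewise and
\begin{gather*}
h_j(b;x,y)=\bigl(\eps_jp_j(t)\,y+f_j(b,x),\ \eps_jx\bigr),\\
f_j(b,x)=Q_j(t)\Bigl[q_j(t)\Bigl(\frac x2\Bigr)^{N_j}
+q_j^*(t)\Bigl(\frac{x+e_j(b)}2\Bigr)^{N_j}\Bigr].
\end{gather*}
Here $t=t(b)$, and $p_j,q_j,q_j^*,Q_j$ are polynomials. The zero set of $p_j$
is denoted by $A_j$. If $t(b)\notin A_j$, then $h_j(b;\cdot)$ is an
automorphism of $\cc^2$. We take for $Q_j$ a positive power of
$p_1\cdots p_{j-1}$ so high that $Q_jG_{j-1}^{-1}$ is holomorphic on
$S\times\cc^2$, with $Q_1=1$.

The remaining data, together with auxiliary finite sets $B_j$, are chosen in
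the three steps below, starting from $A_0=B_0=\emptyset$ and $\theta_0=1$. The
order of the steps is
\[
\alpha_1,\ \beta_1,\ \alpha_2,\ \gamma_1,\ \beta_2,\ \alpha_3,\ \gamma_2,\ \dots
\]

\step{Step $\alpha_j$.}
Put $C_j=A_{j-1}\cup B_{j-1}$. Choose $a_j\in D_j$ outside $C_j$ and outside
$A_1\cup\dots\cup A_{j-1}$. Choose $r_j\le1$ so small that the disks
$\Delta(c,3r_j)$, $c\in C_j\cup\{a_j\}$, have the following properties:
they are pairwise disjoint; they contain no point of
$A_1\cup\dots\cup A_{j-1}$ other than their centres; and each of them lies in
every $D_i$, $i\le j$, which contains its centre. Put
$\Lambda_j=(6T_j/r_j)^{\#C_j}$. Choose $0<\theta_j\le\min(r_j/2,\theta_{j-1})$
with
\begin{equation}\label{theta}
\theta_j/(2r_j)\le\lambda_0(R_{i,j-1},R_{i,j},\Lambda_j)\qquad\text{for all }i<j .
\end{equation}
This step does not use $N_{j-1}$.

\step{Step $\beta_j$.}
Now $G_{j-1}$ is known. Choose $0<\eps_j\le1/2$ with $\eps_j\|G_{j-1}\|<1$ on
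$S_j\times j\bar P$. For a point $a_j^*\in\Delta(a_j,\theta_j)\setminus\{a_j\}$
and an integer $m$, both to be fixed in Lemma~4, put
\begin{gather*}
A_j=\{a_j,a_j^*\}\cup\{c+\theta_j\omega:\ c\in C_j,\ \omega^m=1\},\\
B_j=\{c+r_j\omega:\ c\in C_j,\ \omega^{m^2}=1\},\\
p_j(\tau)=\frac{(\tau-a_j)(\tau-a_j^*)}{(3T_j)^2}
\prod_{c\in C_j}\frac{(\tau-c)^m-\theta_j^m}{(3T_j)^m}.
\end{gather*}
Both sets lie in $D_1\cup\dots\cup D_j$. The set $A_j$ is disjoint from $B_j$
and from all earlier $A_i$, and its distance from $A_{j-1}$ is at least
$\theta_j$. Estimating the factors one by one gives
\begin{equation}\label{p}
|p_j|\le1\ \text{ on }\bar\Delta_{T_j},\qquad
|p_j|\ge\Bigl(\frac{r_j}{3T_j}\Bigr)^2\Lambda_j^{-m}\ \text{ on }B_j .
\end{equation}
Let $q_j$ be $1$ on $A_j\setminus\{a_j^*\}$ and $0$ on $B_j\cup\{a_j^*\}$. Let
$q_j^*$ be $1$ at $a_j^*$ and $0$ at the other points of $A_j\cup B_j$. Write
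$e_{j,a}=e_j$ for $a=a_j^*$, and $e_{j,a}=0$ for all other $a\in A_j$. For any
$N_j$ we then have $v_j=\eps_ju_{j-1}$ and
\begin{align}
u_j&=Q_j(a)\Bigl(\frac{u_{j-1}+e_{j,a}}2\Bigr)^{N_j},\quad Q_j(a)\ne0,
&&\text{on }\{t=a\},\ a\in A_j,\label{A}\\
u_j&=\eps_jp_j(a)\,v_{j-1}&&\text{on }\{t=a\},\ a\in B_j.\label{B}
\end{align}

\step{Step $\gamma_j$.}
Let $U_j$ be the open $(\theta_{j+1}/2)$-neighbourhood of $A_j$. For
$t(b)\notin A_j$ we have $h_j=L_j\circ\nu_j$, where
\[
L_j(x,y)=(\eps_jp_jy,\eps_jx),\qquad
\nu_j(x,y)=\Bigl(x,\ y+\frac{f_j}{\eps_jp_j}\Bigr).
\]
Choose $N_j$ so large that:

\smallskip
i) $|f_j|<1/2$ on $S_{j-1}\times\bar\Delta$;

ii) $2\,(3/|Q_j(a)|)^{1/N_j}\le3$ for all $a\in A_j$;

iii) if $b\in S_{j-1}$ and $t(b)\notin U_j\cup A_1\cup\dots\cup A_{j-1}$, then
the automorphism $\psi_j=G_{j-1}^{-1}\circ\nu_j\circ G_{j-1}$ of the fibre over
$b$ is $1/j$-close to the identity on $\{\|G_{j-1}\|\le1\}$.

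\smallskip\noindent
Condition iii) can be met for the following reason. By \eqref{e}, $\nu_j$
moves the points of $\bar P$ by at most $C|Q_j(t)|(3/4)^{N_j}$, while
$G_{j-1}^{-1}$ has Lipschitz constant at most $C/|Q_j(t)|$ on $2\bar P$. The
constant $C$ depends neither on $b$ nor on $N_j$.

\begin{lem}
In Step $\beta_j$ one can choose $a_j^*$ and $m$ so that the following holds.

\smallskip\noindent
$(O_j)$ For $i\le j$ there is no $F\in\calF_i$ satisfying both of these
conditions:

\smallskip
1) for every $a\in A_j\cap D_i$, the function $(u_{j-1}+e_{j,a})[F](a,\cdot)$
extends holomorphically to $\Delta_{R_{i,j}}$ with modulus at most $3$;

2) for every $a\in B_j\cap D_i$, the function $v_{j-1}[F](a,\cdot)$ extends
holomorphically to $\Delta_{R_{i,j}}$ with modulus at most
$3/(\eps_j|p_j(a)|)$.
\end{lem}
\proof
First let $i=j$. Suppose that, for a sequence of choices $a_j^*\to a_j$, some
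maps in $\calF_j$ satisfy 1) at $a_j$ and at $a_j^*$. By Montel's theorem there
is a limit map $F$ for which both $u_{j-1}[F](a_j,\cdot)$ and
$(u_{j-1}+e_j)[F](a_j,\cdot)$ extend to $\Delta_{R_{j,j}}$ with modulus at most
$3$. Their difference at $w_j$ contradicts \eqref{e}. So we can fix $a_j^*$
such that $(O_j)$ holds for $i=j$, whatever $m$ is.

Now let $i<j$ and assume $(O_{j-1})$. Suppose that for infinitely many $m$
there is $F_m\in\calF_i$ satisfying 1) and 2). We may assume $F_m\to F$. We
show that $F$ contradicts $(O_{j-1})$.

If $\chi$ is holomorphic on $\Delta(a,2r)$, $|\chi|\le M$ and $\rho\le r$, then
the Taylor expansion at $a$ gives
\begin{equation}\label{mean}
\Bigl|\chi(a)-\frac1l\sum_{\omega^l=1}\chi(a+\rho\omega)\Bigr|
\le2M\Bigl(\frac{\rho}{2r}\Bigr)^l .
\end{equation}
The functions $u_{j-1}[F_m]$ and $v_{j-1}[F_m]$ are bounded on
$D_i\times\Delta$ independently of $m$, so \eqref{mean} applies to them in the
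variable $\tau$.

Fix $a\in C_j\cap D_i$ and put $\lambda=\theta_j/(2r_j)$. Let $\tilde f_m$ be
the mean, over $\omega^m=1$, of the extensions of
$u_{j-1}[F_m](a+\theta_j\omega,\cdot)$. Then $|\tilde f_m|\le3$ on
$\Delta_{R_{i,j}}$, and
\[
\tilde f_m=u_{j-1}[F_m](a,\cdot)+O(\lambda^m)\quad\text{on }\Delta .
\]
Hence $u_{j-1}[F](a,\cdot)$ extends to $\Delta_{R_{i,j}}$ with modulus at most
$3$. If $a\in B_{j-1}$, then by \eqref{B} this gives condition 2) of
$(O_{j-1})$ at $a$.

Let $a\in A_{j-1}$. Take the mean, over $\omega^{m^2}=1$, of the extensions of
$\eps_{j-1}^{-1}v_{j-1}[F_m](a+r_j\omega,\cdot)$, add
$e_{j-1,a}(\iota_i(a,\cdot))$, and call the result $\tilde g_m$. By 2) and
\eqref{p}, $\tilde g_m=O(\Lambda_j^m)$ on $\Delta_{R_{i,j}}$. By \eqref{mean},
\[
\tilde g_m=(u_{j-2}+e_{j-1,a})[F_m](a,\cdot)+O(2^{-m^2})\quad\text{on }\Delta .
\]
Now \eqref{A} gives $\tilde f_m-\alpha\tilde g_m^{N}=O(\lambda^m)$ on $\Delta$,
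where $N=N_{j-1}$ and $\alpha=2^{-N}Q_{j-1}(a)\ne0$. By \eqref{theta} and
Lemma~3, the function $g=(u_{j-2}+e_{j-1,a})[F](a,\cdot)$ extends to
$\Delta_{R_{i,j-1}}$. There $|\alpha g^N|\le3$, so $|g|\le3$ by ii). This is
condition 1) of $(O_{j-1})$ at $a$.

Thus $F$ contradicts $(O_{j-1})$, and every sufficiently large $m$ will do.
\qed

Put
\[
X_j=\{(b,z):\ b\in\operatorname{int}S_j,\ \|G_j(b,z)\|<1\},\qquad
X=\bigcup_jX_j .
\]
By i) and \eqref{p}, $h_j$ maps $\bar P$ into $P$ over $S_{j-1}$. So the $X_j$
increase, and $X$ is exhausted by the $\calO(S\times\cc^2)$-convex compact sets
$\{b\in S_j,\ \|z\|\le j,\ \|G_j\|\le1\}$. Hence $X$ is Stein and Runge.

\begin{lem}
Every fibre $X_b$ is biholomorphic to $\cc^2$, and $X$ has no holomorphic
section.
\end{lem}
\proof
Suppose $t(b)\in A_l$ for some $l$. For $j>l$ we have $Q_j(t(b))=0$. So for
large $j$ the map $h_j(b;\cdot)$ is linear of norm at most $1/2$. Therefore
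$G_j(b,z)\to0$ for every $z$, and $X_b=\cc^2$.

Suppose that $t(b)$ lies in no $A_l$. The distance from $A_j$ to $A_{j+1}$ is
at least $\theta_{j+1}\ge\theta_{j+2}$, so $U_j\cap U_{j+1}=\emptyset$. Hence
$t(b)\notin U_j$ for infinitely many $j$. For large such $j$, the automorphism
$\psi_j$ of iii) is $1/j$-close to the identity on any given compact subset of
$X_b$. Since $G_j=L_j\circ G_{j-1}\circ\psi_j$, the choice of $\eps_j$ gives
\[
\psi_j(X_b)\supset\{\|L_j\circ G_{j-1}\|<1\}\supset j\bar P .
\]
Lemma~1 now applies.

Finally, suppose that the graph of a holomorphic map $\sigma:S\to\cc^2$ lies in
$X$. Take $i\ge\max_{S_0}\|\sigma\|$. Then $F=\sigma\circ\iota_i$ belongs to
$\calF_i$. The graph of $\sigma$ over the compact set
$\iota_i(\bar D_i\times\bar\Delta_{R_i})$ lies in $X_{j-1}$ for all large $j$.
On it $|u_{j-1}|,|v_{j-1}|<1$ and $|e_j|\le1/2$. Since $\eps_j|p_j|\le1$ on
$D_i$, the map $F$ contradicts $(O_j)$.
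\qed

The open set $X$ is connected, because $S$ and all the fibres are. Theorem~1 is
proved.

\medskip\noindent{\sl Counterexample to Question 2.}
We now prove Theorem~2, using the letters $G_j,S_j,U_j,\iota_j,\calF_j$ for
new objects. Put $V=S\times\cc^k$, with points $\beta=(b,y)$.

Take a countable dense set of points $b\in S$ for which $t(b)$ is a regular
value, and a compact neighbourhood $E_b$ of each. Take a countable set of
functions $\varphi\in\calO(V)$ with common zero set $Y$. List the pairs
$(b,\varphi)$ as $(b_i,\varphi_i)$, $i\ge1$, repeating each infinitely often,
and put $c_i=t(b_i)$. During the construction we shall choose tubes $\iota_i$
through $b_i$, with data $D_i,R_i$, such that
$\iota_i(\bar D_i\times\bar\Delta)\subset E_{b_i}$.

Let $\calF_i$ consist of the holomorphic maps
$F:D_i\times\Delta\to\Sym^\kappa(\cc^{k+3})$, $1\le\kappa\le i$, such that:

\smallskip
-- all points of all the tuples $F(\tau,w)$ have norm at most $i$;

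-- some point $(y,z)$ of $F(c_i,0)$ satisfies $|\varphi_i(b_i,y)|\ge1/i$.

\smallskip\noindent
The symmetric power is an affine variety, so $\calF_i$ is compact by Montel's
theorem. For $g\in\calO(V\times\cc^3)$ we define $g[F]$ by evaluating $g$ at
all points of the tuple. It is a holomorphic map to
$\Sym^\kappa\cc\simeq\cc^\kappa$.

Call $g$ \emph{tame on $F$} if $g[F]$ extends holomorphically to
$D_i\times\Delta_{R_i}$ with all points of modulus at most $3$. Call $g$
\emph{tame on $F$ at $a$} if $g[F](a,\cdot)$ extends in this way to
$\Delta_{R_i}$. A pair of functions \emph{blocks} $\calF_i$ if there is no
$F\in\calF_i$ on which both are tame. We need two facts.

\smallskip\noindent
(T1) Both kinds of tameness are preserved under locally uniform limits in $g$
and $F$, and under limits in $a\in D_i$. This follows from Montel's theorem. In
particular, a small perturbation of a pair which blocks $\calF_i$ still blocks
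it.

\smallskip\noindent
(T2) Let $U$ be a finite union of disks with disjoint closures which miss
$\partial D_i$. If $g$ is tame on $F$ at every $a\in D_i\setminus U$, then $g$
is tame on $F$. Indeed, expand the elementary symmetric functions of $g[F]$ in
powers of $w$. The coefficients are holomorphic in $\tau$ and satisfy Cauchy
estimates for the radius $R_i$ off $U$, hence on all of $D_i$. So $g[F]$
extends. The bound $3$ follows from the maximum principle, because the
logarithm of the largest modulus of a point of $g[F]$ is plurisubharmonic.

\begin{lem}
There are tubes $\iota_j$, open sets $U_j\subset\cc$, holomorphic maps
$G_j=(u_j,v_j,s_j):V\times\cc^3\to\cc^3$, and an exhaustion of $V$ by
$\calO(V)$-convex compact sets $V_j=S_j\times\{\|y\|\le\rho_j\}$, such that the
following holds for $j\ge1$, with $K_j=\{\beta\in V_j,\ \|G_j\|\le1\}$.

\smallskip
i) The map $\hat G_j(\beta,z)=(\beta,G_j(\beta,z))$ is an automorphism of
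$V\times\cc^3$, $G_j=0$ on $Y\times\{0\}$, and
$K_{j-1}\subset\operatorname{int}K_j$.

ii) The pair $(u_j,v_j)$ blocks $\calF_i$ for all $i\le j$.

iii) $U_j\cap U_{j-1}=\emptyset$. If $b\in S_{j-1}$ and $t(b)\notin U_j$, some
automorphism of the fibre $\cc^{k+3}$ over $b$ is $1/j$-close to the identity
on the fibre of $K_{j-1}$ and maps the fibre of $K_j$ onto a set containing
$j\bar P$.

iv) If $S=\cc^d$, some automorphism of $\cc^{d+k+3}$ is $1/j$-close to the
identity on $K_{j-1}$ and maps $K_j$ onto a set containing $j\bar P$.
\end{lem}
\proof
We maintain three further conditions in the induction.

\smallskip
-- $S_j$ contains $E_{b_{j+1}}$, and is a polydisk centred at $0$ if
$S=\cc^d$.

-- The tube $\iota_{j+1}$ is already chosen, and
$\iota_{j+1}(c_{j+1},w_{j+1})\notin S_j$ for some $w_{j+1}$.

-- $U_j$ is a finite union of disks with disjoint closures which miss
$\partial D_i$ for $i\le j+1$.

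\smallskip\noindent
Start with $G_0=z$, $U_0=\emptyset$, $\rho_0=1$, and suitable $S_0$ and
$\iota_1$. To pass from $j-1$ to $j$ we work in the coordinates
$(\beta,x_1,x_2,s)=\hat G_{j-1}(\beta,z)$. In them
$K_{j-1}=V_{j-1}\times\bar P$.

\step{Step 1. Four functions.}
Write $\varphi=\varphi_j$, and choose $C>0$ with $|\varphi|\le C/2$ on
$V_{j-1}$. Take a function in $\calO(S)$ of modulus less than $1$ on $S_{j-1}$
and greater than $1$ at $\iota_j(c_j,w_j)$. Let $e$ be a high power of it, so
that in particular $|e\varphi|\le1/2$ on $V_{j-1}$.

We claim that $(\varphi/C,e\varphi)$ blocks $\calF_j$. Suppose both functions
are tame on $F\in\calF_j$. Let $\mu(w)$ be the largest modulus of a point of
the extension of $\varphi[F](c_j,w)$. Then $\log\mu$ is subharmonic on
$\Delta_{R_j}$, $\mu\le3C$, and $\mu(w)\,|e(\iota_j(c_j,w))|\le3$ by the
identity theorem. So $\mu$ is as small as we like on a fixed disk about $w_j$.
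By the two constants theorem $\mu(0)<1/j$ if the power is high enough. This
contradicts $F\in\calF_j$.

By (T1) there is $\eta\in(0,1/2]$ such that the last two of the functions
\[
\ell_1=x_1,\qquad \ell_2=x_2,\qquad
\ell_3=\varphi/C+\eta x_1,\qquad \ell_4=e\varphi+\eta x_1
\]
block $\calF_j$. The first two block $\calF_i$ for $i<j$, by induction. All
four are independent of $s$, have modulus at most $1$ on $K_{j-1}$, and vanish
on $Y\times\{0\}$.

\step{Step 2. The new base.}
Put $L=\hat G_{j-1}(S_{j-1}\times j\bar P)$, where $P\subset\cc^{k+3}$. If
$S\ne\cc^d$, put $L'=K_{j-1}\cup L$.

If $S=\cc^d$ we need more. Denote all coordinates except $s$ by
$(t,\xi_1,\dots,\xi_r)$, and rescale them so that
$\Pi=V_{j-1}\times\bar\Delta^2$ is the closed unit polydisk. Choose
$\gamma\in(0,1)$ with $|\ell_l|<2$ on $(1+2\gamma)\Pi$ for all $l$. Choose
$\rho\ge2$ with $\hat G_{j-1}(j\bar P)\subset\rho\Pi\times\bar\Delta_\rho$,
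where now $P\subset\cc^{d+k+3}$. Put $\chi(\zeta)=(\zeta/(1+\gamma))^M$ and
\begin{gather*}
\Theta(t,\xi)=\bigl(t-\chi(\xi_1),\ \xi_1-\chi(\xi_2),\ \dots,\
\xi_{r-1}-\chi(\xi_r),\ \xi_r\bigr),\\
Z=\Theta^{-1}(\rho\Pi),\qquad Z'=\Theta^{-1}(\operatorname{int}2\rho\Pi).
\end{gather*}
This $\Theta$ is an automorphism, and $\Pi\subset Z\subset Z'$. Take $M$ so
large that $\Theta\times\mathrm{id}$, read in the original coordinates, is
$1/(2j)$-close to the identity on $K_{j-1}$, and that
\begin{equation}\label{tight}
Z'\cap\{|t|\le1\}\subset(1+2\gamma)\Pi .
\end{equation}
To obtain \eqref{tight}, note that on its left side $|\chi(\xi_1)|\le1+2\rho$.
For large $M$ this gives $|\xi_1|\le1+2\gamma$. Then
$|\chi(\xi_2)|\le3+2\rho$, which gives $|\xi_2|\le1+2\gamma$, and so on. Put
$L'=K_{j-1}\cup L\cup(Z\times\bar\Delta_\rho)$.

In both cases, choose $V_j$ so that its interior contains the projection of
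$L'$, so that $S_j\supset E_{b_{j+1}}$, and large enough for the $V_j$ to
exhaust $V$. Then choose $\iota_{j+1}$ by Lemma~2.

\step{Step 3. The special fibres.}
Take four disjoint countable dense subsets of
\[
(D_1\cup\dots\cup D_j)\setminus
(\bar U_{j-1}\cup\partial D_1\cup\dots\cup\partial D_{j+1}).
\]
They have nonempty finite subsets $A^1,\dots,A^4$ with the following property.

\smallskip\noindent
$(*)$ For $i\le j$ there is no $F\in\calF_i$ such that, for each $l$, the
function $\ell_l$ is tame on $F$ at all points of $A^l\cap D_i$.

\smallskip\noindent
Otherwise, let the finite subsets increase and pass to a limit $F$. By (T1) and
(T2) all four functions would be tame on $F$, contrary to Step~1.

Let $p$ be a polynomial with simple zeros exactly on
$A=A^1\cup\dots\cup A^4$. Let $a_l$ be the polynomial of degree less than
$\#A$ which is $1$ on $A^l$ and $0$ on $A\setminus A^l$. Then
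$\sum a_l\equiv1$. Put $\eta_1=\eta_2=1$, $\eta_3=\eta_4=\eta$, and
\[
\tilde v=\sum_la_l(t)\frac{\ell_l}{\eta_l},\qquad
f=\sum_la_l(t)\Bigl(\frac{\ell_l}2\Bigr)^N,\qquad
u=\eps p(t)s+f,\qquad v=\eps\tilde v .
\]
For all $\eps>0$ and $N\ge3$, the pair $(u,v)$ blocks $\calF_i$ for every
$i\le j$. Indeed, over $a\in A^l$ we have $v=\eps\ell_l/\eta_l$ and
$u=(\ell_l/2)^N$. If $u$ and $v$ are tame on $F$, the first identity shows that
$\ell_l[F](a,\cdot)$ extends, and the second bounds the extension by
$2\cdot3^{1/N}\le3$. This contradicts $(*)$.

\step{Step 4. The choice of $\eps$, $U_j$ and $N$.}
Choose $\eps$ so that $|\eps ps|\le1/4$ and $|v|\le1/4$ on $L'$. Let $U_j$ be a
union of disks centred at the points of $A$, with disjoint closures which miss
$\bar U_{j-1}$ and $\partial D_i$ for $i\le j+1$. We now describe compact sets
$\Sigma_1,\Sigma_2,\Sigma_3$, lying over $\operatorname{int}V_j$, on which
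$|u|,|v|\le1/2$ when $N$ is large.

As $N\to\infty$, $f\to0$ uniformly on $K_{j-1}$. So we can take
$\Sigma_1=K_{j-1}$.

Over $t\notin U_j$ consider the shear
$\nu(\beta,x,s)=(\beta,x,s+f/(\eps p))$. It tends to the identity uniformly on
$K_{j-1}\cap\{t\notin U_j\}$. For large $N$ it is $1/j$-close to the identity
there in the original coordinates. Since $u\circ\nu^{-1}=\eps ps$ and
$v\circ\nu^{-1}=v$, we can take $\Sigma_2=\nu^{-1}(L\cap\{t\notin U_j\})$.

If $S\neq\cc^d$, put $\Sigma_3=\emptyset$. Let $S=\cc^d$. The discs $D_i$,
$i\le j$, lie in $t(S_{j-1})$. So by \eqref{tight}, $f\to0$ uniformly on the
closed submanifold $H=Z'\cap\{p(t)=0\}$ of the Stein domain $Z'$. The
restriction $\calO(Z')\to\calO(H)$ is surjective, hence open. Therefore there
are $f^*\in\calO(Z')$ with $f^*=f$ on $H$ and $f^*\to0$ as $N\to\infty$. The
quotient $(f-f^*)/(\eps p)$ is holomorphic on $Z'$. It tends to $0$ on $\Pi$,
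because its numerator tends to $0$ on a fixed neighbourhood of $\Pi$.
Approximate this quotient on the polynomially convex set $Z$ by a polynomial
$g$. For large $N$ we obtain that $|f-\eps pg|\le1/4$ on $Z$, and that the
automorphism
\[
\Psi(t,\xi,s)=\bigl(\Theta(t,\xi),\ s+g(t,\xi)\bigr)
\]
is $1/j$-close to the identity on $K_{j-1}$ in the original coordinates. Since
$u=\eps p\,(s+g)+(f-\eps pg)$, we can take
\[
\Sigma_3=\Psi^{-1}(\rho\Pi\times\bar\Delta_\rho)
=\{(t,\xi)\in Z,\ |s+g|\le\rho\}.
\]
Fix $N$.

\step{Step 5. Passing to an automorphism.}
The difference $f-\sum_la_l(t)(\eta_l\tilde v/2)^N$ is a polynomial in
$t,x_1,x_2,\varphi,e$, regarded as independent variables. It vanishes
identically for $t\in A$, so it equals $p(t)\tilde f$ for a polynomial
$\tilde f$. Put $\tilde s=\eps s+\tilde f$. Since $\sum a_l\equiv1$,
\[
\tilde v=x_1+a_2(t)(x_2-x_1)+(\text{a function of }\beta).
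\]
Hence $(\beta,\tilde v,x_2-x_1,\tilde s)$ are global coordinates on
$V\times\cc^3$. In them
\[
u=p(t)\tilde s+\sum_la_l(t)(\eta_l\tilde v/2)^N
\]
does not involve $x_2-x_1$. So for every $\delta>0$ the map
\[
G_j=\bigl(u+\delta(x_2-x_1),\ v,\ \delta\tilde s\bigr)
\]
defines an automorphism $\hat G_j$. It vanishes on $Y\times\{0\}$, since
$x_1,x_2,s,\varphi$ do. For small $\delta$, property ii) holds by Step~3 and
(T1), and $\Sigma_1\cup\Sigma_2\cup\Sigma_3\subset\operatorname{int}K_j$. The
three inclusions give i), iii) and iv) respectively, the automorphisms in iii)
and iv) being $\nu$ and $\Psi$.
\qed

Put $X=\bigcup_jK_j$. By i) this is an open set which contains $Y\times\{0\}$
and is exhausted by the $\calO(V\times\cc^3)$-convex compact sets $K_j$. So it
is Stein and Runge. By iii), for every $b\in S$ we have $t(b)\notin U_j$ for
infinitely many $j$, and Lemma~1 gives $X_b\simeq\cc^{k+3}$. In particular $X$
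is connected. If $S=\cc^d$, then iv) and Lemma~1 give $X\simeq\cc^{d+k+3}$.

It remains to consider a multisection $\Gamma\subset X$, of degree $\kappa$
over $S$. It defines a holomorphic map $\sigma:S\to\Sym^\kappa(\cc^{k+3})$.
Suppose $\Gamma\not\subset Y\times\cc^3$. The map $\pi|_\Gamma$ is open, so
there is a pair $(b,\varphi)$ in our list such that $\varphi(b,y)\ne0$ for some
point $(y,z)$ of $\sigma(b)$. Also, $\sigma$ is bounded on $E_b$. Hence
$F=\sigma\circ\iota_i$ belongs to $\calF_i$ for every large $i$ with
$(b_i,\varphi_i)=(b,\varphi)$. Fix such an $i$. The part of $\Gamma$ over
$\iota_i(\bar D_i\times\bar\Delta_{R_i})$ is compact, so it lies in $K_j$ for
some $j\ge i$. Then $u_j$ and $v_j$ are both tame on $F$, which contradicts
ii). Theorem~2 is proved. \qed

\noindent{\bf Remark.}
The family in Theorem~2 has a holomorphic section over the interior of every
$S_j$, namely $\{y=0,\ G_j=0\}$. So the obstruction cannot be detected over any
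compact part of the base. It can also affect homotopies when global sections
exist. For $Y=S\times\{0,1\}$ the space of holomorphic sections of $X$ is
disconnected, while the space of continuous sections is contractible.

\end{document}
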